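\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Q{\mathbb{Q}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\TT{\mathcal{T}}
\def\p{\partial}
\def\nn{\nabla_*}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\textbf{A short proof of global existence and decay for the
primitive equations with free boundary}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\small\textbf{Abstract}: We consider the viscous primitive equations in a
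three-dimensional layer between a rigid bottom and a free surface. Li and Liang
showed that small data in $H^4\times H^{9/2}$ give a unique global strong
solution, which decays exponentially in a periodic layer and algebraically in an
infinite one. We give a shorter proof, based on one differential inequality for
the horizontal Fourier modes of the linearized problem. A contraction argument
then produces the solution for all times at once. No local existence theorem and
no higher order nonlinear energy estimates are needed.

\textbf{AMS Subject Classification}: 35Q35, 35R35, 35A01, 35B40
\end{quote}

\section{Introduction}

The primitive equations are the standard model for oceanic and atmospheric flows
whose depth is small compared with their width. They replace the vertical
momentum equation of the Navier--Stokes system by the hydrostatic balance. For a
homogeneous fluid they read
\begin{equation}\label{PE}
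\left\{\begin{aligned}
&\p_tv+v\cdot\nn v+w\p_3v-\Delta v+\nn P+fv^\perp=0,\\
&\p_3P=-g,\qquad \nn\cdot v+\p_3w=0.
\end{aligned}\right.
\end{equation}
Here $v=(v^1,v^2)$ and $w$ are the horizontal and vertical velocities, $P$ is the
pressure, $v^\perp=(-v^2,v^1)$, $\nn=(\p_1,\p_2)$, and $f,g>0$ are constants.

In a fixed domain, the mathematical theory was begun by Lions, Temam and Wang
\cite{LTW}, and Cao and Titi \cite{CT} obtained global strong solutions for large
data. With a free surface, local solutions were constructed in \cite{IKZ} for
the inviscid equations and in \cite{Ho} for a viscous ocean model. More recently,
\cite{HKTX} gave local a-priori estimates under an elastic plate, and \cite{Z}
gave local solutions for a compressible atmosphere bounded by vacuum. For the
Navier--Stokes equations with a free surface we refer to Beale \cite{B1,B2} and
to Guo and Tice \cite{GT1,GT2}.

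The global result for \eqref{PE} with a free surface is due to Li and Liang
\cite{LL}, and theirs is the only proof we know of. It combines four families of
nonlinear estimates (temporal, tangential, normal, and one for a damped wave
equation on the surface) with a local existence theorem quoted from separate
work. We prove their theorems, including existence and uniqueness, from one
linear estimate. The nonlinear terms are handled by multiplication in a Banach
algebra. The only outside results used are Lions' theorem on linear parabolic
equations, elliptic regularity in a flat layer, and basic properties of Sobolev
spaces.

\subsection{The formulation of the free boundary value problem}

Let $\Gamma$ be $\T^2=\R^2/\mathbb Z^2$ or $\R^2$, and let $b>0$. The fluid fills
the region $\{x'\in\Gamma,\ -b<x_3<\zeta(t,x')\}$. With $\nu=(-\nn\zeta,1)$, the
boundary conditions are
\[
P=P_0,\quad \nu\cdot\nabla v=0,\quad \p_t\zeta+v\cdot\nn\zeta=w
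\quad\text{at }x_3=\zeta,\qquad v=w=0\quad\text{at }x_3=-b,
\]
where $P_0$ is a constant. Hence $P=P_0+g(\zeta-x_3)$.

We flatten the domain as in \cite{B2,LL}. Let $\Omega=\Gamma\times(-b,0)$,
identify its top with $\Gamma$, and call its bottom $\Sigma_b$. Fix $c_0>0$ (in
\cite{LL}, $c_0=1/2\pi$) and a smooth function $\chi(x_3)$ equal to $0$ near $-b$
and to $1$ near $0$. Put
\[
\tilde\zeta=e^{c_0x_3|\nn|}\zeta,\qquad\theta=\chi\tilde\zeta,\qquad J=1+\p_3\theta .
\]
We write $\|\cdot\|_s$ and $|\cdot|_s$ for the norms of $H^s(\Omega)$ and
$H^s(\Gamma)$. By Plancherel's theorem,
\begin{equation}\label{ext}
\|\tilde\zeta\|_k\lesssim|\zeta|_{k-1/2},\qquad k=0,1,2,\dots
\end{equation}
From now on $v$, $w$ and the initial velocity $v_0$ are pulled back to $\Omega$ by
the map $x\mapsto(x',x_3+\theta)$. Let $\p_0=\p_t$ and
$\bar\phi=\int_{-b}^0\phi\,dx_3$, and sum a repeated index $j$ over $1,2$. Define
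\begin{equation}\label{NL}
\begin{aligned}
G_\mu&=\p_3\theta\,\p_\mu v-\p_\mu\theta\,\p_3v\quad(\mu=0,1,2),&
w&=-\int_{-b}^{x_3}(\p_jv^j+G^j_j),\\
G_3&=-\p_j\theta\,\p_jv+J^{-1}(|\nn\theta|^2-\p_3\theta)\p_3v,&
n&=\overline{\p_3\theta\,v},\\
B&=v^j(\p_jv+G_j)+w\p_3v+f\p_3\theta\,v^\perp,&
F&=-G_0-g\p_3\theta\,\nn\zeta-B,
\end{aligned}
\end{equation}
and let $G=(G_1,G_2,G_3)$, $\dv G=\p_jG_j+\p_3G_3$. Since
$G_\mu=\p_\mu(\p_3\theta\,v)-\p_3(\p_\mu\theta\,v)$, every pair $(v,\zeta)$,
whether or not it is a solution, satisfies
\begin{equation}\label{Leib}
\bar G_\mu=\p_\mu n-v|_\Gamma\,\p_\mu\zeta,\qquad\mu=0,1,2.
\end{equation}

By the chain rule, the original quantities $\p_\mu v$, $\p_3v$, $\Delta v$ and
$\nu\cdot\nabla v$ become $J^{-1}(\p_\mu v+G_\mu)$, $J^{-1}\p_3v$,
$J^{-1}\dv(\nabla v+G)$ and $\p_3v+G_3$. Incompressibility gives the formula for
$w$ in \eqref{NL}. We multiply the momentum equation by $J$ and use \eqref{Leib}
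in the kinematic condition. The flattened problem of \cite{LL} then takes the
form
\begin{equation}\label{P}
\left\{\begin{aligned}
&\p_tv-\dv(\nabla v+G)+fv^\perp+g\nn\zeta=F\quad\text{in }\Omega,\\
&\p_t\zeta+\nn\cdot(\bar v+n)=0\quad\text{on }\Gamma,\\
&(\p_3v+G_3)|_\Gamma=0,\qquad v|_{\Sigma_b}=0,\qquad
(v,\zeta)|_{t=0}=(v_0,\zeta_0).
\end{aligned}\right.
\end{equation}

\subsection{Main results}

A \emph{strong solution} is a solution $U=(v,\zeta)$ of \eqref{P} for which
$\|v\|_4+|\zeta|_{9/2}$ is bounded and $J$ has a positive lower bound on compact
time intervals. The equations express the time derivatives of $U$ in terms of
$U$ (see Lemma \ref{time}). In particular $U_0=(v_0,\zeta_0)$ determines
$U_1=(v_1,\zeta_1):=\p_tU(0)$. We call $U_0$ \emph{compatible} if
\begin{equation}\label{comp}
\p_t^iv|_{t=0}=0\ \text{ on }\Sigma_b,\qquad
\p_t^i(\p_3v+G_3)|_{t=0}=0\ \text{ on }\Gamma,\qquad i=0,1.
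\end{equation}
The functionals of \cite{LL} are
\begin{align*}
\E&=\sum_{i=0}^2\big(\|\p_t^iv\|_{4-2i}+|\p_t^i\zeta|_{4-2i}\big),\qquad
\F=|\nn\zeta|_{7/2},\\
\D&=\sum_{i=0}^2\|\p_t^iv\|_{5-2i}+|\nn\zeta|_3
+\sum_{i=1}^3|\p_t^i\zeta|_{11/2-2i},\qquad
\G(T)=\sup_{[0,T]}(\E^2+\F^2)+\int_0^T\D^2dt .
\end{align*}

\begin{theorem}[Horizontal periodic domain]\label{th1}
Let $\Gamma=\T^2$. There are $\delta_0,\gamma_0,C>0$ with the following property.
If $(v_0,\zeta_0)\in H^4\times H^{9/2}$ is compatible, $\int_\Gamma\zeta_0=0$ and
$\E^2(0)+\F^2(0)\le\delta_0$, then \eqref{P} has exactly one global strong
solution. It satisfies
\[
(v,w,\zeta)\in L^\infty(0,\infty;H^4\times H^3\times H^{9/2})
\cap L^2(0,\infty;H^5\times H^4\times H^{9/2}),
\]
and, for all $t\ge0$,
\[
\G(t)\le C(\E^2(0)+\F^2(0)),\qquad
\E(t)\le C\E(0)e^{-\gamma_0t},\qquad
\F(t)\le C(\E(0)+\F(0))e^{-\gamma_0t}.
\]
\end{theorem}

\begin{remark}
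In \cite{LL} the bound for $\E(t)$ is printed without the factor $C$. That form
has to be read with an equivalent energy, because it can fail for $\E$ itself
(Section \ref{pref}). Theorem \ref{th1} gives it for
$\tilde\E(t)=\sup_{\tau\ge0}e^{\gamma_0\tau}\E(t+\tau)$, which satisfies
$\E\le\tilde\E\le C\E$.
\end{remark}

\begin{theorem}[Horizontal whole space]\label{th2}
Let $\Gamma=\R^2$. There are $\delta_0,C>0$ with the following property. If
$(v_0,\zeta_0)\in H^4\times H^{9/2}$ is compatible and
$\E^2(0)+\F^2(0)\le\delta_0$, then \eqref{P} has exactly one global strong
solution. It satisfies $\zeta\in L^\infty(0,\infty;H^4)$,
\[
(v,w,\nn\zeta)\in L^\infty(0,\infty;H^4\times H^3\times H^{7/2})
\cap L^2(0,\infty;H^5\times H^4\times H^{7/2}),
\]
and $\G(t)\le C(\E^2(0)+\F^2(0))$ for all $t\ge0$. If moreover
$|\nn|^{-\gamma}v_0\in L^2(\Omega)$ and $|\nn|^{-\gamma}\zeta_0\in L^2(\R^2)$ for
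some $\gamma\in(0,1]$, then
\[
\E(t)+\F(t)\le C'(1+t)^{-\gamma/2},
\]
where $C'$ depends only on $\gamma$ and the data.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{LL}. The negative norms are those of
Section 3 there: they are homogeneous and are taken in the flattened variables.
Our statements are slightly stronger. They need no second order compatibility
condition and no mean value condition on $\R^2$, they allow $\gamma=1$, and they
include the decay of $\F$.

\medskip
\textbf{Difficulty and Observation.}
\emph{To keep $v$ in $L^2_tH^5$ one needs $\zeta\in H^{9/2}$, which is half a
derivative more than the kinematic condition provides. Li and Liang recover it by
integrating the nonlinear momentum equation over the depth. We use their idea at
the linear level, one frequency at a time, and insert a weight $\rho$ that drops
to zero in a bottom layer of thickness about $1/|\xi|$. The weight removes the
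bottom stress from the integrated equation. The half derivative then follows from
the basic $L^2$ dissipation alone, before any normal or time derivative has been
estimated. Once $\zeta$ is controlled, $v$ solves a heat equation with a known
source.}

\emph{The price is that one combination $\Phi$ of the source terms must be half a
derivative smoother than its parts. For the terms \eqref{NL} this follows from
\eqref{Leib}. As \eqref{Leib} holds for arbitrary $(v,\zeta)$, the linear
estimate can be iterated.}

\medskip
Several other ideas are borrowed. The unknown $p$ in \eqref{defp} is a weighted
version of the effective velocities of Bresch and Desjardins \cite{BD} and Haspot
\cite{Ha}. Z\"ochling \cite{Z} gains half a derivative, locally in time, through
a related modified height. Lyapunov functionals for single frequencies go back to
\cite{UKS}. The spaces $K^\ell$ are those of \cite{LM,B1}, and contraction in a
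weaker norm is a device of Kato \cite{K}. Decay is obtained from a low frequency
bound as in \cite{GT2,LL}, together with an integral inequality as in \cite{Ko}.

Section 2 constructs the solution and proves Theorem \ref{th1}. Section 3 proves
Theorem \ref{th2}. Standard linear facts are collected in the appendix.

\medskip
\noindent\textbf{Notations.}
$L^pH^s$ and $H^sL^2$ stand for $L^p(0,\infty;H^s)$ and $H^s(0,\infty;L^2)$, over
$\Omega$ or $\Gamma$, and $K^\ell=L^2H^\ell\cap H^{\ell/2}L^2$. A hat denotes the
Fourier transform in $x'$, under which $\nn$ becomes $i\xi$. On $\T^2$, integrals
in $\xi$ are sums. Complex conjugation is written $z^*$. The operators $\Lambda$
and $\Q$ have the symbols $\lambda=(1+|\xi|^2)^{1/2}$ and
$\xi\otimes\xi/|\xi|^2$, the latter being $0$ at $\xi=0$. Constants in $\lesssim$
do not depend on time, frequency or the data.

\section{A-priori estimates and global existence}

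In this section $\Gamma$ is either $\T^2$ or $\R^2$. For $s\in\{4,\frac92\}$ let
\[
E_s=\|v\|_4+|\zeta|_s,\qquad D_s=\|v\|_4+|\nn\zeta|_{s-1}.
\]

\begin{theorem}\label{core}
If $U_0$ is compatible and $\eps:=E_{9/2}(0)$ is small enough, then \eqref{P} has
exactly one global strong solution. It satisfies $E_4\le\E\lesssim E_4$,
\begin{equation}\label{bound}
\sup_{t\ge0}\big(\E^2+\F^2+\|w\|_3^2\big)
+\int_0^\infty\big(\D^2+\F^2+\|w\|_4^2\big)dt\lesssim\eps^2,
\end{equation}
and, for $s\in\{4,\frac92\}$ and all $t_0\ge0$,
\begin{equation}\label{restart}
\sup_{t\ge t_0}E_s^2(t)+\int_{t_0}^\infty D_s^2\,dt\lesssim E_s^2(t_0).
\end{equation}
\end{theorem}

Since $\eps\lesssim\E(0)+\F(0)$, only the decay statements of Theorems \ref{th1}
and \ref{th2} require more. We treat the periodic case first.

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
By \eqref{P} the mean of $\zeta$ remains zero. Poincar\'e's inequality therefore
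gives $E_s\lesssim D_s$, and in particular $\zeta\in L^2H^{9/2}$. Using each half
of \eqref{restart} once, we get
\[
TE_s^2(t_0+T)\lesssim\int_{t_0}^{t_0+T}E_s^2\,dt\lesssim E_s^2(t_0).
\]
Thus $E_s(t_0+T)\le\frac12E_s(t_0)$ for a fixed large $T$ and all $t_0$. By
iteration and \eqref{restart}, $E_s(t)\lesssim2^{-t/T}E_s(0)$ for
$s=4$ and $s=\frac92$.
\end{proof}

The rest of this section proves Theorem \ref{core}.

\subsection{Temporal estimates}

The time derivatives can be read off from the equations.

\begin{lemma}\label{time}
If $E_{9/2}\le M$ and $J\ge1/M$, the time derivatives determined by \eqref{P}
satisfy
\[
\|w\|_3+\|\p_tv\|_2+\|\p_t^2v\|_0+|\p_t\zeta|_3+|\p_t^2\zeta|_1\le C_ME_4 .
\]
\end{lemma}

\begin{proof}
Write the equations as
\begin{equation}\label{solved}
\p_t\zeta=-\nn\cdot\overline{Jv},\qquad
J\p_tv=\dv(\nabla v+G)+\p_t\theta\,\p_3v-B-fv^\perp-gJ\nn\zeta .
\end{equation}
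We use \eqref{ext} and the product rule $H^k\cdot H^\ell\subset H^\ell$ for
$k\ge2$, $0\le\ell\le k$. From $v,\nabla\theta\in H^4$ we get $Jv\in H^4$ and
$G,w,B\in H^3$. Hence $\p_t\zeta,\p_t\theta\in H^3$ and $\p_tv\in H^2$. It follows
that $\p_t(Jv)\in H^2$ and $\p_t(G,w,B)\in H^1$. The time derivative of
\eqref{solved} now gives $\p_t^2\zeta\in H^1$ and $\p_t^2v\in L^2$. Each term has
one factor bounded by $C_ME_4$, and its other factors are bounded by $C_M$.
\end{proof}

Consequently, for a strong solution, $U$ and $\p_tU$ are weakly continuous in
$H^4\times H^{9/2}$ and $H^2\times H^3$, and continuous in all lower norms. So
$U(t)$ is compatible for every $t$.

\subsection{Tangential estimates and the free surface}

Given a vector field $a(t,x')$ and arbitrary sources $N=(F,G,n,h)$, consider the
linear problem
\begin{equation}\label{L}
\left\{\begin{aligned}
&\p_tv-\dv(\nabla v+G)+fv^\perp+g\nn\zeta=F,\\
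&\p_t\zeta+\nn\cdot(\bar v+n)+a\cdot\nn\zeta=h,\\
&(\p_3v+G_3)|_\Gamma=0,\qquad v|_{\Sigma_b}=0,\qquad
(v,\zeta)|_{t=0}=(v_0,\zeta_0).
\end{aligned}\right.
\end{equation}
We always assume that $a$ is bounded and that $F,G,n,\p_tn,h\in L^2L^2$. A
\emph{weak solution} belongs to $L^2(0,T;H^1\times H^1)$ for finite $T$, has
$v|_{\Sigma_b}=0$, and satisfies the first equation and the condition on $\Gamma$
in the variational sense. Define
\begin{gather*}
\Phi=\Phi(N)=\Q\big(\p_tn-\Delta_*n+\nn h+\bar F+\p_j\bar G_j\big),\\
[N]_\sigma=\|\Lambda^{\sigma-\frac12}F\|_{L^2L^2}
+\|\Lambda^{\sigma+\frac12}G\|_{L^2L^2}
+\|n\|_{L^2H^{\sigma+1}\cap L^\infty H^\sigma}
+\|h\|_{L^1H^\sigma}+\|\Phi\|_{L^2H^\sigma}.
\end{gather*}

Fix a frequency $\xi$, and let $\|\cdot\|$ be the norm of $L^2(-b,0)$. Put
\begin{equation}\label{defp}
\rho(x_3)=\min\{1,\lambda(1+x_3/b)\},\qquad
\hat m=\Q\big(\overline{\rho\hat v}+\hat n\big),\qquad p=\nn\zeta+m .
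\end{equation}
The dissipation and the sources at this frequency are measured by
\[
d^2=\|\p_3\hat v\|^2+|\xi|^2\|\hat v\|^2,\qquad
S^2=\lambda^{-2}\|\hat F\|^2+\|\hat G\|^2+\lambda|\hat n|^2
+\lambda^{-1}|\hat\Phi|^2 .
\]
The following inequality is the main step of the paper.

\begin{lemma}\label{mode}
Let $(v,\zeta)$ be a weak solution of \eqref{L} with $a\cdot\nn\zeta$ replaced by
a function $q\in L^2_{\rm loc}L^2$. There are constants $\kappa,c,C>0$ such that,
for almost every $\xi$, the functional
$\LL=\|\hat v\|^2+g|\hat\zeta|^2+\kappa\lambda^{-1}|\hat p|^2$ satisfies
\begin{equation}\label{key}
\p_t\LL+c\big(d^2+\lambda^{-1}|\xi\hat\zeta|^2\big)\le
CS^2+2g|\hat h-\hat q||\hat\zeta|
-2\kappa\lambda^{-1}\re(i\xi\hat q\cdot\hat p^*).
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\lambda^{-1/2}|\xi\hat\zeta|$ and $z=\lambda^{-1/2}|\hat p|$. Since $\hat v$
vanishes at $-b$, we have $\lambda\|\hat v\|\lesssim d$. Hence
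$|\hat m|\lesssim d+S$ and $y\lesssim z+d+S$.

Test the two equations with $\hat v$ and $g\hat\zeta$, add, and take real parts.
The Coriolis term vanishes and the two coupling terms cancel, so
\begin{equation}\label{e1}
\tfrac12\p_t\big(\|\hat v\|^2+g|\hat\zeta|^2\big)+d^2
\le CS(d+y)+g|\hat h-\hat q||\hat\zeta| .
\end{equation}

Next test the first equation with $\rho$, which vanishes at $-b$, and multiply
the second by $i\xi$. With $W=|\xi|^2\hat v-i\xi_j\hat G_j-\hat F$ this gives
\begin{gather*}
\p_t\overline{\rho\hat v}+g\bar\rho\,i\xi\hat\zeta
=-\int_{-b}^0\big[\rho W+\rho'(\p_3\hat v+\hat G_3)+f\rho\hat v^\perp\big]dx_3,\\
\p_t(i\xi\hat\zeta+\Q\hat n)+i\xi\hat q
=\Q\big(|\xi|^2\bar{\hat v}+|\xi|^2\hat n+\p_t\hat n+i\xi\hat h\big)
=\Q\bar W+\hat\Phi .
\end{gather*}
Apply $\Q$ to the first identity and add the second:
\[
\p_t\hat p+g\bar\rho\,\hat p+i\xi\hat q=\hat\Phi+g\bar\rho\,\hat m
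+\Q\int_{-b}^0\big[(1-\rho)W-\rho'(\p_3\hat v+\hat G_3)-f\rho\hat v^\perp\big]dx_3 .
\]
We have $\|1-\rho\|\lesssim\lambda^{-1/2}$, $\|\rho'\|\lesssim\lambda^{1/2}$ and
$\|W\|\lesssim\lambda(d+S)$. So the right side is at most $C\lambda^{1/2}(d+S)$.
Since $\bar\rho\ge b/2$, it follows that
\begin{equation}\label{e2}
\tfrac12\p_tz^2+\tfrac12gb\,z^2\le C(d+S)z-\lambda^{-1}\re(i\xi\hat q\cdot\hat p^*).
\end{equation}
Add $\kappa$ times \eqref{e2} to \eqref{e1}. For small $\kappa$ we have
$C\kappa\,dz\le\frac12d^2+\frac14\kappa gb\,z^2$. Then \eqref{key} follows from
$y\lesssim z+d+S$ and Young's inequality.
\end{proof}

\begin{proposition}\label{tang}
Let $\sigma>2$, and let $\alpha=\|a\|_{L^2H^{\sigma+1}}$ be small enough. If
$M=\|\Lambda^{\sigma+\frac12}v_0\|_0+|\zeta_0|_{\sigma+1}+[N]_\sigma$ is finite,
then \eqref{L} has a weak solution with
\begin{equation}\label{tangest}
\|\zeta\|_{L^\infty H^{\sigma+1}}+\|\nn\zeta\|_{L^2H^\sigma}
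+\|\Lambda^{\sigma+\frac12}\nabla v\|_{L^2L^2}\lesssim M .
\end{equation}
Weak solutions are unique on every interval $(0,T)$.
\end{proposition}

\begin{proof}
The difference of two weak solutions satisfies
\[
\frac{d}{dt}\big(\|v\|_0^2+g|\zeta|_0^2\big)+2\|\nabla v\|_0^2
=g\int_\Gamma(\nn\cdot a)\zeta^2dx' ,
\]
so Gronwall's inequality gives uniqueness.

For existence let $\Pi_R$ be the projection onto the frequencies $|\xi|\le R$.
Apply $\Pi_R$ to $N$ and $U_0$, and replace $a\cdot\nn\zeta$ by
$q=\Pi_R(a\cdot\nn\zeta)$. On the range of $\Pi_R$, horizontal derivatives are
bounded in $L^2$. Lions' theorem (Section \ref{tools}) therefore gives a global
weak solution of the truncated problem in this range.

Let $I<\infty$ be the left side of \eqref{tangest} for this solution, taken over
$(0,T)$. Multiply \eqref{key} by $\lambda^{2\sigma+1}$ and integrate in $\xi$ and
$t$. The initial value and the term $S^2$ contribute at most $CM^2$. Since
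$H^\sigma(\Gamma)$ is an algebra, the second term on the right contributes at most
\[
C\int_0^T|h-q|_\sigma|\zeta|_{\sigma+1}\,dt\lesssim(M+\alpha I)I .
\]
In the last term we may drop $\Pi_R$, because $\Pi_Rp=p$. By \eqref{kato},
\begin{align*}
|\langle\nn q,p\rangle_{H^\sigma}|
&\le|\langle\nn(a\cdot\nn\zeta),\nn\zeta\rangle_{H^\sigma}|
+|\langle a\cdot\nn\zeta,\nn\cdot m\rangle_{H^\sigma}|\\
&\lesssim|a|_{\sigma+1}|\zeta|_{\sigma+1}\big(|\nn\zeta|_\sigma+|m|_{\sigma+1}\big).
\end{align*}
Here $|m|_{\sigma+1}\lesssim\|\Lambda^\sigma\nabla v\|_0+|n|_{\sigma+1}$, so the
time integral is at most $C\alpha I(I+M)$. Finally, \eqref{defp} gives
$|\zeta|_{\sigma+1}^2\lesssim\int\lambda^{2\sigma+1}\LL\,d\xi+|n|_\sigma^2$.
Altogether,
\[
I^2\lesssim M^2+MI+\alpha I^2 .
\]
Thus $I\lesssim M$, uniformly in $T$ and $R$. A weak limit as $R\to\infty$ solves
the linear problem \eqref{L} and satisfies \eqref{tangest}.
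\end{proof}

\subsection{Normal estimates}

We work at two levels: $r=5$ for the solution and $r=4$ for differences. Put
$\sigma=r-\frac32$ and $Z_r=L^2H^\sigma\cap K^{r-2}(\Gamma)$, and define
\begin{align*}
\|(v,\zeta)\|_{X_r}&=\|v\|_{K^r}+\|\zeta\|_{L^\infty H^{\sigma+1}}
+\|(\p_t\zeta,\nn\zeta)\|_{Z_r},\\
\|N\|_{Y_r}&=[N]_\sigma+\|F\|_{K^{r-2}}+\|(G,n)\|_{K^{r-1}}+\|h\|_{Z_r}.
\end{align*}
We use the properties of $K^\ell$ in Lemma \ref{Kprop} freely. Since
$\p_t\zeta\in K^{r-2}$ implies $\p_t\nn\zeta\in K^{r-3}$,
\begin{equation}\label{gain}
\|\nn\zeta\|_{H^{(r-1)/2}L^2}\lesssim\|(v,\zeta)\|_{X_r}.
\end{equation}
If $a=u|_\Gamma$ with $u\in K^r(\Omega)$, the trace theorem gives
\begin{equation}\label{trace}
\|a\|_{L^2H^{\sigma+1}}+\|a\|_{L^\infty H^\sigma}+\|a\|_{K^{r-1}}\lesssim\|u\|_{K^r}.
\end{equation}
Multiplication by such an $a$ is therefore bounded on $K^{r-2}(\Gamma)$ and maps
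$L^2H^\sigma$ into $L^2H^\sigma\cap L^1H^\sigma$.

For \eqref{L} let $v_1=\dv(\nabla v_0+G(0))-fv_0^\perp-g\nn\zeta_0+F(0)$. The
compatibility conditions are
\begin{equation}\label{lincomp}
\begin{gathered}
v_0=v_1=0\ \text{ on }\Sigma_b,\qquad \p_3v_0+G_3(0)=0\ \text{ on }\Gamma,\\
\text{and, if $r=5$,}\qquad\p_3v_1+\p_tG_3(0)=0\ \text{ on }\Gamma .
\end{gathered}
\end{equation}
They are linear in the data and do not involve $a$ or $h$.

\begin{proposition}\label{lin}
Let $r\in\{4,5\}$, and let $a=u|_\Gamma$ with $\|u\|_{K^r}$ small enough. Suppose
that $M=\|v_0\|_{r-1}+|\zeta_0|_{r-1/2}+\|N\|_{Y_r}$ is finite and that
\eqref{lincomp} holds. Then the weak solution $U$ of \eqref{L} satisfies
$\|U\|_{X_r}\lesssim M$.
\end{proposition}

\begin{proof}
Each membership below comes with a bound $CM$. Proposition \ref{tang} and the
second equation of \eqref{L} give $\zeta\in L^\infty H^{\sigma+1}$ and
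$\nn\zeta,\p_t\zeta\in L^2H^\sigma$. It follows that $\nn\zeta\in K^{r-2}$. For
$r=4$ this is immediate. For $r=5$ we also use \eqref{gain} and the case $r=4$ of
the proposition. Now Lemma \ref{heat}, applied with the source $F-g\nn\zeta$,
gives $v\in K^r$. The second equation then gives $\p_t\zeta\in K^{r-2}$.
\end{proof}

\subsection{Estimates of the nonlinear terms}

For $U=(v,\zeta)$ let $N(U)=(F,G,n,h)$, where $F,G,n$ are given by \eqref{NL} and
\[
a=v|_\Gamma,\qquad h=a\cdot\nn\zeta .
\]
With this choice of $a$ and $N$, problem \eqref{L} for $U$ is exactly \eqref{P}.

\begin{lemma}\label{nonlin}
Let $r\in\{4,5\}$. For all $U,U'$ in a small ball of $X_r$ about $0$, we have
$\|w\|_{K^{r-1}}\lesssim\|U\|_{X_r}$ and
\begin{equation}\label{lip}
\|N(U)-N(U')\|_{Y_r}\lesssim\big(\|U\|_{X_r}+\|U'\|_{X_r}\big)\|U-U'\|_{X_r}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\M$ be the Banach algebra of bounded functions that act by multiplication on
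both $K^{r-1}(\Omega)$ and $K^{r-2}(\Omega)$. It contains $K^{r-1}(\Omega)$,
because $r-1\ge3$. We claim that
\[
\|\nabla\theta\|_\M\lesssim\|U\|_{X_r}.
\]
Indeed, $\nabla\theta=\chi\nabla\tilde\zeta+\beta e_3$ with $\beta=\chi'\tilde\zeta$.
The field $\nabla\tilde\zeta$ is the extension of $(\nn\zeta,c_0|\nn|\zeta)$, so it
lies in $K^{r-1}$ by \eqref{ext} and \eqref{gain}. Since $\chi'$ vanishes near the
top, $\|\p_t^i\beta\|_{W^{4,\infty}}\lesssim|\p_t^i\zeta|_0$. The right side is
bounded in time for $i=0,1$ and square integrable for $i=2$. By Leibniz' rule,
$\beta$ acts on $L^2H^\ell$ for $0\le\ell\le4$ and on $H^2L^2$. By interpolation it
also acts on $H^{\ell/2}L^2$. This proves the claim.

For small $U$ the series $J^{-1}=\sum_k(-\p_3\theta)^k$ thus converges in $\M$. We
also have $v,\nabla v\in K^{r-1}$ and $\p_tv,\p_t\theta,\nn\zeta\in K^{r-2}$. So
\eqref{NL} shows that
\[
G,\ w,\ B,\ n\in K^{r-1},\qquad G_0,\ F\in K^{r-2}.
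\]
Moreover $n\in L^\infty H^\sigma$, because $\p_3\theta,v\in L^\infty H^{r-1}$. By
\eqref{trace} and \eqref{Leib}, $h\in Z_r\cap L^1H^\sigma$ and
$\p_jn=\bar G_j+a\p_j\zeta\in L^2H^\sigma$.

It remains to bound $\Phi$. By \eqref{Leib} and $\overline{\p_3\theta}=\zeta$,
\[
\p_tn+\bar F=a\p_t\zeta-g\zeta\nn\zeta-\bar B,\qquad
\p_j\bar G_j-\Delta_*n=-\p_j(a\p_j\zeta).
\]
The fields $\p_j(a\p_j\zeta)$ and $\p_j(a^j\nn\zeta)$ have the same divergence, and
hence the same image under $\Q$. In $\nn h-\p_j(a^j\nn\zeta)$ the second
derivatives of $\zeta$ cancel. Therefore
\[
\Phi=\Q\big[a\p_t\zeta-g\zeta\nn\zeta+\p_j\zeta\,\nn a^j-(\nn\cdot a)\nn\zeta-\bar B\big].
\]
Each of the four products has one factor in $L^\infty H^\sigma$ and one in
$L^2H^\sigma$, and $\bar B\in L^2H^{r-1}$. So $\Phi\in L^2H^\sigma$.

We have written $N$ as a convergent sum of bounded multilinear maps from $X_r$ to
$Y_r$, all of degree at least two. This gives \eqref{lip}.
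\end{proof}

\subsection{Proof of Theorem \ref{core}}

\emph{Step 1. Existence.} By Lemma \ref{time}, $\|v_1\|_2+|\zeta_1|_3\lesssim\eps$.
For $r=4,5$ let
\[
\B_r=\{U\in X_r:\ \|U\|_{X_r}\le\delta,\ U(0)=U_0,\ \p_tU(0)=U_1\}.
\]
We first fix $\delta$ small and then take $\eps$ small compared with $\delta$. The
set $\B_5$ is contained in $\B_4$. It is closed in $X_4$, by weak lower
semicontinuity of the norms. It is also nonempty. To see this, extend $v_0,v_1$ to
$\Gamma\times\R$ and let $A=1-\Delta$ there. By \eqref{semi}, the pair
\[
\Big(e^{-tA}v_0+te^{-tA}(v_1+Av_0),\quad
e^{-t}\zeta_0+te^{-t\Lambda^2}(\zeta_1+\zeta_0)\Big)
\]
has $X_5$ norm at most $C\eps$, and it has the required initial values.

For $U=(v,\zeta)\in\B_r$ let $\TT U$ be the solution of \eqref{L} with
$a=v|_\Gamma$, $N=N(U)$ and initial value $U_0$. The values of $a$ and $N(U)$ at
$t=0$ depend only on $U_0$ and $U_1$. If $r=5$, so does $\p_tG(0)$. Since $U_1$ is
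defined by the equations \eqref{P} at $t=0$, the linear equations prescribe the
same initial time derivative $U_1$, and \eqref{comp} implies \eqref{lincomp}.
Proposition \ref{lin} and Lemma \ref{nonlin} give
\begin{equation}\label{self}
\|\TT U\|_{X_r}\lesssim\|v_0\|_{r-1}+|\zeta_0|_{r-1/2}+\|U\|_{X_r}^2 .
\end{equation}
Hence $\TT$ maps each $\B_r$ into itself.

Now let $U\in\B_5$ and $U'\in\B_4$, with traces $a$ and $a'$. Let $\eta$ be the
surface component of $\TT U$. The difference $\TT U'-\TT U$ solves \eqref{L} with
coefficient $a'$, zero initial value and sources
\[
N(U')-N(U)+(0,0,0,k),\qquad k=(a-a')\cdot\nn\eta .
\]
These data satisfy \eqref{lincomp} for $r=4$. The last source has $\Phi=\nn k$.
Since $\eta\in L^\infty H^{9/2}$, \eqref{trace} gives
\[
\|k\|_{Z_4}+\|k\|_{L^1H^{5/2}}+\|k\|_{L^2H^{7/2}}
\lesssim\|U-U'\|_{X_4}\|\TT U\|_{X_5}.
\]
By Proposition \ref{lin} and Lemma \ref{nonlin} with $r=4$,
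\begin{equation}\label{contr}
\|\TT U'-\TT U\|_{X_4}\le C\delta\|U'-U\|_{X_4}\le\tfrac12\|U'-U\|_{X_4}.
\end{equation}
So $\TT$ has a fixed point $U\in\B_5$, which is a global strong solution of
\eqref{P}. By \eqref{self},
\begin{equation}\label{fix}
\|U\|_{X_5}\lesssim\eps,\qquad\|U\|_{X_4}\lesssim E_4(0).
\end{equation}

\emph{Step 2. The estimates for $t_0=0$.} Lemma \ref{time} gives
$\E\lesssim E_4$. Together with \eqref{fix} and $\|w\|_{K^4}\lesssim\eps$, this
bounds every term of \eqref{bound} except the terms $\p_t^2\zeta$ and
$\p_t^3\zeta$ in $\D$. For these we use $\p_t\zeta=-\nn\cdot\overline{Jv}$. First,
$\p_t(Jv)=J\p_tv+v\p_tJ\in L^2H^3$, so $\p_t^2\zeta\in L^2H^2$. Next,
$\p_t^2(Jv)=J\p_t^2v+2\p_tJ\p_tv+v\p_t^2J\in L^2H^1$, so $\p_t^3\zeta\in L^2L^2$.
All these norms are at most $C\eps$, and \eqref{bound} follows.

For $s=\frac92$ and $t_0=0$, \eqref{restart} is contained in \eqref{fix}. For $s=4$
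let $I=\|v\|_{K^5}+\|\nn\zeta\|_{K^3}$. Apply \eqref{lip} with $r=5$ and
$U'=(0,\zeta)$. Here $N(U')=(-g\p_3\theta\,\nn\zeta,0,0,0)$, for which
$\Phi=-g\Q(\zeta\nn\zeta)$. We obtain
\[
\|F\|_{K^3}+\|G\|_{K^4}+[N(U)]_3\lesssim\eps I .
\]
Proposition \ref{tang} with $\sigma=3$, together with \eqref{gain} for $r=4$ and
\eqref{fix}, now gives
\[
\|\zeta\|_{L^\infty H^4}+\|\nn\zeta\|_{K^3}\lesssim E_4(0)+\eps I .
\]
By Lemma \ref{heat}, $\|v\|_{K^5}$ obeys the same bound. Hence $I\lesssim E_4(0)$,
which proves \eqref{restart} for $s=4$ and $t_0=0$.

\emph{Step 3. Uniqueness and general $t_0$.} Let $U'$ be any strong solution with
initial value $U_0$, and put $V=(u,\eta)=U'-U$. Then $V(0)=\p_tV(0)=0$. By Lemma
\ref{time}, near $t=0$ the functions $V$, $\p_tV$, $\p_t^2V$ are bounded in
$H^4\times H^{9/2}$, $H^2\times H^3$, $L^2\times L^2$ respectively. Take a smooth
$\psi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By Taylor's formula,
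$V_T=\psi(t/T)V$ obeys the same three bounds, uniformly for small $T$. In addition,
\[
|\eta(t)|_{7/2}\le|\eta(t)|_3^{2/3}|\eta(t)|_{9/2}^{1/3}=O(t^{2/3}).
\]
As $V_T=0$ for $t\ge2T$, we get $\|V_T\|_{X_4}=O(T^{1/2})$. For small $T$, therefore,
$U+V_T$ belongs to $\B_4$ and equals $U'$ on $(0,T)$.

If an element of $\B_4$ equals $U'$ on $(0,T)$, then so does its image under $\TT$,
by the uniqueness in Proposition \ref{tang}. By \eqref{contr}, the iterates of
$U+V_T$ converge to $U$. Hence $U'=U$ on $(0,T)$.

Every $U(t_0)$ is compatible, and $E_{9/2}(t_0)\lesssim\eps$. After decreasing $\eps$,
all the arguments above apply with $U(t_0)$ as the initial value. So a strong
solution that agrees with $U$ at some time agrees with it slightly later, and by
continuity at all later times. This proves uniqueness. It also shows that
$U(t_0+\cdot)$ is the fixed point with initial value $U(t_0)$. Step 2 then gives
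\eqref{restart} for every $t_0$. \qed

\section{Proof of Theorem \ref{th2}}

Only the decay remains to be proved. In place of Poincar\'e's inequality we use a
low frequency bound, which again comes from Lemma \ref{mode}.

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Apply Lemma \ref{mode} to \eqref{P}, with $q=h=0$. For $|\xi|\le1$ it gives
\[
\p_t\LL\lesssim\|\hat F\|^2+\|\hat G\|^2+|\hat n|^2+|\p_t\hat n|^2 .
\]
By \eqref{NL}, the functions $F$, $G$, $\p_3\theta\,v$ and $\p_t(\p_3\theta\,v)$ are
bounded pointwise by $C|\phi||\psi|$, where
\[
\phi=(v,w,\nabla\theta,\p_t\theta,\p_t\p_3\theta),\qquad
\psi=(v,\nabla v,\p_tv,\nn\zeta).
\]
By \eqref{bound}, $\|\phi\|_{L^\infty H^1}+\|\psi\|_{L^2L^2}\lesssim\eps$. A Fourier
transform is bounded by the $L^1(\R^2)$ norm, and
$\sup_{x_3}|\phi(\cdot,x_3)|_0\lesssim\|\phi\|_1$. Hence
$\p_t\LL\lesssim\|\phi\|_1^2\|\psi\|_0^2$, and likewise $|\hat n(0)|\lesssim\eps^2$.
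Integrating in time, we find
\[
|\hat\zeta(t,\xi)|^2\lesssim\|\hat v_0(\xi)\|^2+|\hat\zeta_0(\xi)|^2+\eps^4,
\qquad|\xi|\le1 .
\]

From here on, constants may depend on $\gamma$ and the data. Write $E=E_{9/2}$ and
$D=D_{9/2}$. We may assume $D\le1$. For $0<R\le1$, splitting the frequencies at
$|\xi|=R$ gives
\[
|\zeta|_0^2\le C\big(R^{2\gamma}+R^2+R^{-2}D^2\big).
\]
Since $\gamma\le1$, the choice $R=D^{1/(1+\gamma)}$ yields $E^{2+2/\gamma}\le CD^2$.
By \eqref{restart},
\[
tE^{2+2/\gamma}(2t)\le C\int_t^{2t}E^{2+2/\gamma}d\tau
\le C\int_t^{2t}D^2d\tau\le CE^2(t).
\]
Thus $y(t)=t^\gamma E^2(t)$ satisfies $y(2t)^{1+1/\gamma}\le Cy(t)$. The finite
number $Y=\sup_{[0,T]}y$ therefore obeys $Y^{1+1/\gamma}\le CY$, and so
$Y\le C^\gamma$ for every $T$. Since $E$ is bounded and $\E+\F\lesssim E$, the
theorem follows.
\end{proof}

\section{Appendix}

\subsection{The heat equation}

The following lemma is classical; see \cite{AV} and \cite[Chapter 4]{LM}. We
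include a proof because half-integer time regularity, which occurs for $r=5$, is
often excluded.

\begin{lemma}\label{heat}
Let $r\in\{4,5\}$, $F\in K^{r-2}$, $G\in K^{r-1}$ and $v_0\in H^{r-1}$. Assume
\eqref{lincomp}, with $v_1=\dv(\nabla v_0+G(0))-fv_0^\perp+F(0)$. Then the weak
solution of
\[
\p_tv-\dv(\nabla v+G)+fv^\perp=F,\qquad(\p_3v+G_3)|_\Gamma=0,\qquad
v|_{\Sigma_b}=0,\qquad v(0)=v_0
\]
satisfies $\|v\|_{K^r}\lesssim\|v_0\|_{r-1}+\|F\|_{K^{r-2}}+\|G\|_{K^{r-1}}$.
\end{lemma}

\begin{proof}
Rotating the vectors $v$, $F$ and $G_k$ through the angle $ft$ reduces the problem
to $f=0$. Extend $F,G$ to $t\in\R$ and take their Fourier transforms in time,
keeping the same letters. For each $\tau\in\R$, the Lax--Milgram lemma solves
$i\tau u-\dv(\nabla u+G)=F$ with the stated boundary conditions. Let
$\mu^2=1+|\tau|$. Testing with $u$, taking real and imaginary parts, and using
Poincar\'e's inequality, we get
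\[
\mu^r\|u\|_0\lesssim\mu^{r-2}\|F\|_0+\mu^{r-1}\|G\|_0 .
\]
Elliptic regularity in the layer states that
$\|u\|_r\lesssim\|\Delta u\|_{r-2}+|\p_3u|_{r-3/2}$ when $u|_{\Sigma_b}=0$. Hence
\[
\|u\|_r\lesssim\|F\|_{r-2}+\|G\|_{r-1}+\mu^2\|u\|_{r-2}.
\]
By interpolation, the last term is at most a small multiple of $\|u\|_r$ plus
$C\mu^r\|u\|_0$. Plancherel's theorem now gives a solution $u$ of the equation and
the boundary conditions with
$\|u\|_{K^r}\lesssim\|F\|_{K^{r-2}}+\|G\|_{K^{r-1}}$.

Let $y=v_0-u(0)\in H^{r-1}$, so that $\Delta y=v_1-\p_tu(0)$. By \eqref{lincomp},
$y=\Delta y=0$ on $\Sigma_b$ and $\p_3y=0$ on $\Gamma$. If $r=5$, then also
$\p_3\Delta y=0$ on $\Gamma$. Let $A=-\Delta$, with the Dirichlet condition on
$\Sigma_b$ and the Neumann condition on $\Gamma$. The conditions on $y$ say that
$y\in D(A^{(r-1)/2})$, with norm at most $C\|y\|_{r-1}$. Since
$D(A^{r/2})\subset H^r$, \eqref{semi} shows that the solution $v=u+e^{-tA}y$ has the
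stated bound.
\end{proof}

\subsection{Analytic tools}\label{tools}

\begin{lemma}\label{Kprop}
On $\Omega$ and on $\Gamma$, the following hold for nonnegative integer indices.
\begin{enumerate}
\item The maps $\nabla:K^{\ell+1}\to K^\ell$ and $\p_t:K^{\ell+2}\to K^\ell$ are
bounded. So are vertical integration on $K^\ell$ and the trace
$K^{\ell+1}(\Omega)\to K^\ell(\Gamma)$.
\item $K^\ell\subset C_b([0,\infty);H^{\ell-1})$ for $\ell\ge2$.
\item $\|uv\|_{K^\ell}\lesssim\|u\|_{K^k}\|v\|_{K^\ell}$ for $k\ge3$ and $\ell\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend in $x_3$ and $t$ by higher order reflection. The norm of $K^\ell$ becomes the
$L^2$ norm of the space-time Fourier transform with weight $\omega^\ell$, where
$\omega^2=1+|\Xi|^2+|\tau|$ and $\Xi$ is the spatial frequency. This gives the
bounds for derivatives. Vertical integration is bounded on every $H^\ell$, and
$u|_\Gamma=\overline{\p_3((1+x_3/b)u)}$. Part 2 follows from
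$\int\omega^{-2\ell}d\tau\lesssim(1+|\Xi|^2)^{1-\ell}$. For $k\ge3$ we have
$\omega^{-k}\in L^2$, so elements of $K^k$ have integrable Fourier transforms. This
gives part 3 for $\ell=0$ and, as $\omega$ is subadditive, for $\ell=k$. The other
cases follow by interpolation.
\end{proof}

We also use the following three standard facts.

\emph{A semigroup bound.} Let $A\ge c>0$ be self-adjoint on $L^2$, and let $\phi(t)$
be $e^{-t}$ or $te^{-t}$. The spectral theorem and scaling in $t$ give
\begin{equation}\label{semi}
\|A^{\ell/2}\phi(tA)y\|_{L^2L^2}+\|\phi(tA)y\|_{H^{\ell/2}L^2}
\lesssim\|A^{(\ell-1)/2}y\|_{L^2}.
\end{equation}

\emph{The transport estimate} (see \cite{KP}). For $\sigma>2$,
\begin{equation}\label{kato}
|\langle a\cdot\nn\phi,\phi\rangle_{H^\sigma(\Gamma)}|\lesssim|a|_\sigma|\phi|_\sigma^2 .
\end{equation}
Indeed, $|\lambda^\sigma(\xi)-\lambda^\sigma(\xi')|\lesssim
|\xi-\xi'|\big(\lambda^{\sigma-1}(\xi-\xi')+\lambda^{\sigma-1}(\xi')\big)$ and
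$\lambda^{1-\sigma}\in L^2$. So
$|[\Lambda^\sigma,a]\cdot\nn\phi|_0\lesssim|a|_\sigma|\phi|_\sigma$, and the remaining
term is integrated by parts.

\emph{Lions' theorem} \cite[Chapter 3]{LM}. Let $V\subset H\subset V'$ be separable
Hilbert spaces with dense continuous inclusions. Let $A(t):V\to V'$ be measurable
and uniformly bounded, with $\langle A(t)u,u\rangle\ge c\|u\|_V^2-C\|u\|_H^2$. Then,
for $u_0\in H$ and $\varphi\in L^2(0,T;V')$, the problem $u'+A(t)u=\varphi$,
$u(0)=u_0$ has a unique solution in $L^2(0,T;V)\cap H^1(0,T;V')$. In Proposition
\ref{tang} we take $H=\Pi_R(L^2(\Omega)\times L^2(\Gamma))$ and
$V=\{(v,\zeta)\in H:v\in H^1,\ v|_{\Sigma_b}=0\}$.

\subsection{The constant in the exponential bound}\label{pref}

This subsection is not used in the proofs. It shows that, for large $g$, the
inequality $\E(t)\le\E(0)$ fails for arbitrarily small data on $\T^2$. Take
\[
\zeta_0=0,\qquad v_0=\eps\phi(x_3)(0,\sin2\pi x_1),\qquad
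\phi\in C_c^\infty(-b,0),\quad\bar\phi=1 .
\]
Then $\p_t\zeta(0)=0$ and $\p_t^2\zeta(0)=-2\pi f\eps\cos2\pi x_1$. For $i\le2$ the
functions $\p_t^iv(0)$ are independent of $g$ and vanish near the boundary. So
\eqref{comp} holds, even for $i=2$, and $\E(0)\le C\eps$. Here and below $C$ is
independent of $g$ and of the small parameter $\eps$.

Suppose that $\E(t)\le\E(0)$ for all $t$. The second equation in \eqref{solved} and
Poincar\'e's inequality give $|\zeta|_0\le C\eps/g$. Differentiating the first
equation twice, and using
$\overline{Jv}=\bar v+\zeta v|_\Gamma-\overline{\theta\p_3v}$, we get
$|\p_t^3\zeta|_{-1}\le C\eps$. Taylor's formula in $H^{-1}$ then yields
$t^2\le C(g^{-1}+t^3)$ for all $t>0$. This is false for $t=g^{-1/3}$ and large $g$.

\end{document}
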